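\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\frN}{{\mathfrak N}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\Sig}{\Sigma}

\begin{document}

\title[Desingularization of toric varieties]
{A short proof of equivariant\\ desingularization of toric varieties}
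\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bierstone and Milman
that an embedded toric variety can be desingularized by blowing up smooth
invariant centres along which it is normally flat. One elementary lemma on
lattices replaces the theory of the Samuel stratification. The field is
arbitrary, and the resolution can be made canonical.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article gives a short proof of the main theorem of Bierstone and Milman
\cite{BM}, on embedded desingularization of toric varieties that need not be
normal. Beyond basic algebraic geometry, we use only the dictionary between
fans and smooth toric varieties, and Dickson's lemma: a subset of $\IN^n$ has
finitely many minimal elements.

We work over any field $k$. A \emph{toric variety} is a variety $X$ with a
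dense open split torus $T_X$, whose action on itself extends to $X$. A
\emph{toric subvariety} $X\subset M$ is a closed embedding of toric varieties
that restricts to a homomorphism $T_X\to T_M$. Intersections are taken as
schemes, and $\Sing X$ is the locus where $X$ is not smooth.

\begin{theorem}[{\rm Embedded desingularization \cite[Theorem 1.1]{BM}}]
\label{main}
Let $X$ be a toric subvariety of a smooth toric variety $M$. There are
blowings-up
\[
M=M_0\longleftarrow M_1\longleftarrow\cdots\longleftarrow M_t\qquad(t\ge0)
\]
with the properties below. Here $D_j\subset M_j$ is the centre of
$M_{j+1}\to M_j$, $X_j\subset M_j$ is the strict transform of $X$, and $E_j$
is the exceptional divisor of $M_j\to M$.
\begin{enumerate}
\item Every $D_j$ is smooth and $T_M$-invariant.
\item Every $C_j:=D_j\cap X_j$ is smooth and $T_X$-invariant, and $X_j$ is
normally flat along it.
\item If $X_j$ is singular, then $C_j\subset\Sing X_j$. If $X_j$ is smooth,
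then $C_j\subset X_j\cap E_j$.
\item $X_t$ is smooth, and $X_t$ and $E_t$ have simultaneous normal crossings.
\end{enumerate}
\end{theorem}

Normal flatness along a subscheme $C$ with ideal $\frp$ means that all the
modules $\frp^l/\frp^{l+1}$ are flat over $\mathcal O_C$. If disconnected
centres are allowed, the choices in the proof can be made uniformly.

\begin{addendum}[{\rm Canonical form \cite[Addendum 1.2]{BM}}]
\label{add}
One can assign to every pair $X\subset M$ a sequence as in
Theorem~\ref{main}, so that for every open equivariant embedding
$\iota\colon M'\to M$, the sequence of $\iota^{-1}(X)\subset M'$ is the
pull-back of that of $X\subset M$, with empty blowings-up deleted.
\end{addendum}

Theorem~\ref{main} is proved in Sections 2--4, and Addendum~\ref{add} in
Section 5. To each cone $\s$ whose orbit meets $X$, we attach a sequence
$\inv\s$ consisting of the rank of a lattice followed by a Hilbert function.
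A standard basis at $\s$ provides a face $Z$ of $\s$ and a linear map $\G$.
The central fact is Lemma~\ref{compare}: for every cone $\tau$ inside $\s$
that we shall meet, $\inv\tau\le\inv\s$ lexicographically, with equality
exactly when $\tau$ contains $Z$ and $\G\ge0$ at the barycentre of $\tau$.
When $\tau$ is a face of $\s$, this gives semicontinuity and describes the
maximal stratum. When $\tau$ belongs to an iterated subdivision, it gives
the effect of a whole sequence of blowings-up at once.

\begin{example}
For $z^2=x^2y$ in $\IA^3$, the cone $\s$ has vertices $e_x,e_y,e_z$, and we
have $Z=\{e_z\}$ and $\G=(2,1,-2)$. So the faces with the same invariant as
$\s$ are $\s$ and $\{e_x,e_z\}$. After subdividing the latter, the only
maximal cone containing $Z$ is $\{e_x+e_z,e_y,e_z\}$. At its barycentre
$\G=-1$, so the invariant has dropped everywhere.
\end{example}

To our knowledge, the only earlier proof of the full statement is that of
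\cite{BM}, where $k$ is perfect. The versions over other bases in
\cite{CHWW,Mac} rely on it. That proof constructs binomial standard bases by
Hironaka division. For the Samuel stratum and its behaviour under blowing up,
it appeals to \cite{Be} and to the arguments of \cite{BMu}. It then globalizes
centres that are defined in local minimal embeddings, and applies resolution
of marked monomial ideals twice, the second time to get normal crossings.
Canonicity comes from the techniques of \cite{BMc}. In the present proof,
there is no division theorem, no general theory of the Hilbert--Samuel
function and no minimal embedding, and standard bases are never transformed.
Normal crossings is obtained by blowing up divisors of $X$.

Embedded resolution by a toric morphism is due to Gonz\'alez P\'erez and
Teissier \cite{GT}; see \cite{AS} for a version with stacks. Blanco and
Encinas \cite{BE} obtain (4) by blowing up orbit closures. They use an order
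function in place of the Hilbert--Samuel function, together with a separate
algorithm for binomial ideals.

Several of our ingredients are borrowed. The plan of reducing to a monomial
problem by means of a standard basis, and of treating the charts one after
another, is that of \cite{BM}. The first entry of our invariant is the
hyperbolic codimension of \cite{BE}. The monomial problem
(Theorem~\ref{game}) is Hironaka's polyhedra game, solved by Spivakovsky
\cite{Sp}; global forms appear in \cite[\S8]{BM} and \cite{MS}. Our proof of
it is a condensed form of the classical one, with the companion ideal of
\cite{BMc,W} and with divisors removed one at a time, as in \cite[Ch.~3]{K}.
The distinction between old and new divisors in Section 5 is also classical
\cite{BMc}. We make no claim about the number of blowings-up, and we do not
discuss the toroidal and binomial embeddings of \cite[\S10]{BM}.

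\section{Toric subvarieties}
\subsection{Fans and blowings-up}
We fix notation for standard facts \cite{Ful}. The variety $M$ is given by a
regular fan $\Sig$ in a lattice $N\cong\IZ^n$. We identify a regular cone
$\s$ with its set of \emph{vertices} (primitive generators). Thus $\Sig$ is a
simplicial complex, and $\tau\subset\s$ means that $\tau$ is a face of $\s$.
We say that $\tau$ \emph{lies in} $\s$ if its vertices belong to the convex
cone spanned by $\s$. The \emph{barycentre} $e_\s$ is the sum of the vertices.

A cone $\s\in\Sig$ determines a chart
$U_\s=\Spec k[x_v\ (v\in\s),\,y_1^{\pm1},\dots,y_{n-\#\s}^{\pm1}]$, an orbit
$O_\s$, and a smooth orbit closure $D_\s=\bigcup_{\rho\supset\s}O_\rho$. For
$\D\subset\s$, the equations of $D_\D$ in $U_\s$ are $x_v=0$, $v\in\D$.

Let $K$ be a simplicial complex, that is, a finite and possibly empty family
of finite sets, closed under taking subsets. The \emph{star-subdivision} of
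$K$ at $\D\in K$ has one new vertex $e$, and is defined by
\[
K*\D:=\{\tau\in K:\ \tau\not\supset\D\}\ \cup\
\{\tau\cup\{e\}:\ \tau\not\supset\D,\ \tau\cup\D\in K\}.
\]
(For $\D=\emptyset$, this is the empty family.) If $\D\in\Sig$ has at least
two vertices, the blowing-up of $M$ along $D_\D$ has fan $\Sig*\D$, with
$e=e_\D$. The \emph{link} of a set $Z$ is
$K_Z:=\{\tau:\ \tau\cap Z=\emptyset,\ \tau\cup Z\in K\}$. Directly from the
definitions,
\begin{equation}\label{link}
\bigl(K*(Z\cup\D)\bigr)_Z=K_Z*\D,\qquad \D\in K_Z .
\end{equation}

\subsection{The lattice of a subvariety}
Let $L\subset N^*$ be the group of characters that are trivial on $T_X$; the
quotient $N^*/L$ is free of rank $\dim X$. Every strict transform of $X$ is
the closure of $T_X$, so $L$ is unchanged by our blowings-up. For a regular
cone $\s$ in $N$ and $\g\in N^*$, put
\[
\g_\s:=(\g(v))_{v\in\s}\in\IZ^\s,\qquad L_\s:=\{\g_\s:\ \g\in L\}.
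\]
Inequalities $\le$ between vectors are componentwise. For $\s\in\Sig$ we have
$X\cap U_\s=\Spec A_\s$, where $A_\s$ is the semigroup algebra of the image
of $\{\mu\in N^*:\mu_\s\ge0\}$ in $N^*/L$. We call $\s$ \emph{relevant} if
$L_\s\cap\IN^\s=\{0\}$.

\begin{lemma}\label{orbit}
Let $\D\in\Sig$. Then $O_\D$ meets $X$ if and only if $\D$ is relevant. In
that case, $X\cap O_\D$ is a $T_X$-orbit whose ring $R_\D$ is a Laurent
polynomial ring in $\dim X-\#\D+\rk L_\D$ variables, and the scheme
$C_\D:=X\cap D_\D$ is the reduced closure of this orbit.
\end{lemma}

\begin{proof}
If $\g\in L$ and $0\ne\g_\D\ge0$, then $\g$ is a regular function on $U_\D$,
equal to $1$ on $X$ and to $0$ on $O_\D$. Now let $\D$ be relevant, and let
$\s\supset\D$. The ideal of $C_\D$ in $A_\s$ is spanned by the classes of the
$\mu$ with $\mu_\s\ge0$ and $\mu_\D\ne0$. By relevance, no such $\mu$ is
congruent modulo $L$ to a character that vanishes on $\D$. So the quotient
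ring is the semigroup algebra of the image of $\{\mu:\mu_\s\ge0,\ \mu_\D=0\}$
in $N^*/L$, and is a domain. For $\s=\D$, this image is a subgroup of rank
$(n-\#\D)-(\rk L-\rk L_\D)$. The assertions follow.
\end{proof}

\section{Standard basis and invariant of a cone}
In this section, $\s$ is a relevant regular cone. We number its vertices by
distinct elements of $\{1,\dots,n\}$, so that $\IZ^\s\subset\IZ^n$. The
\emph{degree} $|\al|$ of a vector is the sum of its entries; thus
$|\g_\s|=\g(e_\s)$. We write $\al=\al^+-\al^-$, where $\al^\pm\ge0$ have
disjoint supports.

\subsection{The invariant}
Divide $\IN^n$ into classes modulo $L_\s$. By relevance, distinct elements of
a class are incomparable, so every class is finite, by Dickson's lemma. Let
$H_\s(l)$ be the number of classes in which the largest degree is $l$. Set
\[
\inv\s:=\bigl(\rk L_\s,\ H_\s(0),\ H_\s(1),\ \dots\bigr).
\]
This does not depend on the numbering. We compare such sequences
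lexicographically.

\subsection{Standard basis}
Choose a \emph{degree order} on $L_\s$: a total order $\prec$, compatible with
addition, in which elements of positive degree are positive. It orders each
class, by $\al\prec\be$ if $\be-\al\succ0$. Call the last element of a class
\emph{standard}, and let $\frN\subset\IN^n$ be the set of non-standard
elements. Then $\frN+\IN^n\subset\frN$, $0\notin\frN$, and
\begin{equation}\label{count}
H_\s(l)=\#\{\al\in\IN^n\setminus\frN:\ |\al|=l\}.
\end{equation}

Let $\al^1,\dots,\al^m$ be the minimal elements of $\frN$ for $\le$, and let
$\be^i$ be the standard element in the class of $\al^i$. The supports of
$\al^i$ and $\be^i$ are disjoint, since cancelling a common part would give a
smaller element of $\frN$. Choose $\g^i\in L$ with
$\g^i_\s=\be^i-\al^i\succ0$. We call
\[
\G:=(\g^1,\dots,\g^m)\colon\ N\to\IZ^m
\]
a \emph{standard basis} at $\s$. Let $Z\subset\s$ be the union of the supports
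of the $\al^i$. Membership of $\frN$ depends only on the coordinates in $Z$.

A non-standard $\al$ satisfies $\al\ge\al^i$ for some $i$, and then
$\al+\g^i_\s$ is a later element of its class. Classes being finite, we get:
\begin{equation}\label{rewrite}
\text{if $\be$ is standard and in the class of $\al$, then }
\be-\al\in\textstyle\sum_i\IN\g^i_\s .
\end{equation}

\begin{definition}
A regular cone $\tau$ lying in $\s$ is \emph{adapted} to $\s$ if $\G(v)\ge0$
for all $v\in\tau\setminus Z$. It is \emph{permissible} for $\s$ if, in
addition, $Z\subset\tau$ and $\G(e_\tau)\ge0$.
\end{definition}

Every face of $\s$ is adapted, and $\s$ itself is permissible.

\begin{lemma}[{\rm Stabilization; cf.\ \cite[Theorem 5.2.1]{BMu}, \cite{AP}}]
\label{stab}
For fixed $n$, there is no infinite strictly decreasing sequence of values of
$\inv$.
\end{lemma}

\begin{proof}
Otherwise there are sets $\frN_1,\frN_2,\dots$ as above whose functions
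\eqref{count} satisfy $H_1>H_2>\cdots$ lexicographically. Passing to a
diagonal subsequence, we can assume that the $\frN_j$ are eventually constant
in each degree. Let $\frN_\infty$ be their limit, and $H_\infty$ its function.
Then $H_\infty\le H_{j+1}<H_j$ lexicographically, for all $j$. But for large
$j$, the set $\frN_j$ contains the finitely many minimal elements of
$\frN_\infty$, hence all of $\frN_\infty$. So $H_j(l)\le H_\infty(l)$ for all
$l$, a contradiction.
\end{proof}

\subsection{Comparison of two cones}

\begin{lemma}\label{compare}
Let $\tau$ be adapted to $\s$.
\begin{enumerate}
\item If $\tau$ is permissible, then $\tau$ is relevant and $\inv\tau=\inv\s$.
\item If $\tau$ is relevant and not permissible, then $\inv\tau<\inv\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tau$ lies in $\s$, the rule $\g_\s\mapsto\g_\tau$ defines a surjection
$L_\s\to L_\tau$. Number the vertices of $\tau$ so that those in $Z$ keep
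their numbers.

Suppose first that $\tau$ is permissible, and let $\g\in L$. Then $\g_\s^+$
and $\g_\tau^+$ agree on $Z$. Applying \eqref{rewrite} to $\g_\s^-$ and
$\g_\s^+$, we obtain
\begin{equation}\label{key}
\g_\tau^+\notin\frN\quad\Longrightarrow\quad
\g_\s\in\textstyle\sum_i\IN\g^i_\s .
\end{equation}
In particular, if $\g_\tau\le0$, then $\g_\s\succeq0$ and $\g(e_\tau)\ge0$,
so that $\g_\tau=0$. The same then applies to $-\g$, and gives $\g_\s=0$.
Thus $\tau$ is relevant and $L_\s\to L_\tau$ is bijective.

In case (2), a nonzero kernel makes the rank drop, and there is nothing more
to prove. So in both cases we can assume that $\tau$ is relevant and
$L_\s\cong L_\tau$. Order $L_\tau$ by degree, breaking ties by the order of
$L_\s$, and let $\frN'$ be the resulting set of non-standard elements for
$\tau$. Because $\tau$ is adapted, $(\g^i_\tau)^-$ is obtained from $\al^i$ by
setting the coordinates in $Z\setminus\tau$ to zero. Also, $(\g^i_\tau)^+$
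agrees with $\be^i$ on $Z\cap\tau$. Call an index $i$ \emph{good} if $\al^i$
is supported in $Z\cap\tau$ and $\g^i(e_\tau)\ge0$. For good $i$ we have
$(\g^i_\tau)^-=\al^i$ and $\g^i_\tau\succ0$, so that $\al^i\in\frN'$.

(1) All indices are good, so $\frN\subset\frN'$. Conversely, let
$\be\in\IN^n\setminus\frN$, and suppose that $\be-\al=\g_\tau$, with
$\al\in\IN^n$ and $\g\in L$. Then $\g_\tau^+\le\be$, so
$\g_\tau^+\notin\frN$. By \eqref{key}, $\g_\tau$ is a sum of elements
$\g^i_\tau\succ0$, so $\al\preceq\be$. Hence $\be\notin\frN'$. Therefore
$\frN'=\frN$, and $H_\tau=H_\s$.

(2) Some index is not good. Choose such an $i$ with $d:=|\al^i|$ least. Then
$\frN\subset\frN'$ in degrees less than $d$. Let $\delta$ be the earlier of
the two elements $(\g^i_\tau)^\pm$ in their class. Then $\delta\in\frN'$, and
\[
|\delta|=\min\bigl\{|(\g^i_\tau)^-|,\ |(\g^i_\tau)^+|\bigr\}<d,
\]
because $i$ is not good. We claim that $\delta\notin\frN$. Otherwise
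$\al^j\le\delta$ for some $j$. Since $|\al^j|<d$, the index $j$ is good, so
$\al^j$ is supported in $Z\cap\tau$. There $\delta$ agrees with $\al^i$ or
with $\be^i$, so $\al^j\le\al^i$ or $\al^j\le\be^i$. This is impossible, as
$\al^i$ is minimal in $\frN$ and $\be^i\notin\frN$. By \eqref{count},
$H_\tau(l)\le H_\s(l)$ for all $l<d$, with strict inequality for
$l=|\delta|$.
\end{proof}

\subsection{Normal flatness and smoothness}

\begin{lemma}\label{flat}
Suppose that $\s\in\Sig$.
\begin{enumerate}
\item If a face $\D\subset\s$ is permissible for $\s$, then, in $U_\s$, the
scheme $C_\D$ is smooth and $X$ is normally flat along it.
\item If $\rk L_\s+H_\s(1)=n$, then $X$ is smooth at every point of
$X\cap O_\s$. Otherwise $X$ is singular at every such point.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $R=R_\s$ with the image of $k[y^{\pm1}]$ in $A=A_\s$. Two monomials
$x^\al$, $x^\be$ of $A$ differ by a Laurent monomial in $y$ exactly when
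$\be-\al\in L_\s$. So $A$ is free over $R$, with basis the $x^\be$ for
standard $\be\in\IN^\s$.

(1) Let $\frp=(x_v:v\in\D)\subset A$. By \eqref{rewrite} and
$\G(e_\D)\ge0$, replacing a monomial by its standard form does not lower its
degree in the variables $x_v$, $v\in\D$. Hence $\frp^l$ is spanned over $R$ by
the standard monomials of degree at least $l$ in these variables. As
$Z\subset\D$, the remaining variables have no effect on whether a monomial is
standard. Therefore $A/\frp$ is the polynomial ring
$R[x_v:v\in\s\setminus\D]$, and $\frp^l/\frp^{l+1}$ is free over it, with
basis the $x^\be$ for standard $\be\in\IN^\D$ of degree $l$.

(2) Take $\D=\s$. Then $A=R\oplus\frp$, so that
$\Omega_{A/k}\otimes_AR\cong\Omega_{R/k}\oplus\frp/\frp^2$. The second summand
is free of rank $H_\s(1)-(n-\#\s)$. By Lemma~\ref{orbit}, the sum is free of
rank $\dim X+\rk L_\s+H_\s(1)-n$. The Jacobian criterion gives the result.
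\end{proof}

\section{Proof of the main theorem}
Call a relevant cone $\s$ \emph{singular} if $\rk L_\s+H_\s(1)\ne n$. This
property depends only on $\inv\s$, and by Lemma~\ref{flat} it means that the
orbit $X\cap O_\s$ is contained in $\Sing X$. A singular cone has $L_\s\ne0$,
so it has at least two vertices.

Suppose that $X$ is singular, and let $I$ be the largest value of $\inv$ on
the singular cones of $\Sig$. Call a relevant regular cone \emph{critical} if
its invariant is $I$. A \emph{round} is a finite sequence of
star-subdivisions, starting from $\Sig$, each at a critical cone.

\begin{theorem}\label{round}
The blowings-up in any round satisfy conditions {\rm(1)--(3)} of
Theorem~\ref{main}. There is a round after which every singular cone has
invariant less than $I$.
\end{theorem}

By Lemma~\ref{stab}, finitely many such rounds make $X$ smooth. In \S4.2 we
deduce Theorem~\ref{round} from a statement about simplicial complexes, which
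is formulated in \S4.1 and proved in \S4.3. Condition (4) is obtained in
\S4.4.

\subsection{Marked complexes}

\begin{definition}
A \emph{marking} $(f,d)$ of a simplicial complex $K$ consists of a function
$f$ from the vertices to $\IN^m$, and a vector $d\in\IZ^m$. Write
$f(\D):=\sum_{v\in\D}f(v)$. A simplex $\D$ is \emph{permissible} if
$f(\D)\ge d$. \emph{Blowing up} a permissible simplex $\D$ means replacing $K$
by $K*\D$, and setting $f(e):=f(\D)-d$ at the new vertex.
\end{definition}

\begin{theorem}\label{game}
Every marked complex can be transformed, by finitely many blowings-up, into
one with no permissible simplex.
\end{theorem}

\subsection{Reduction to a marked complex}
Fix a standard basis at each singular cone of $\Sig$. The \emph{carrier} in
$\Sig$ of a cone $\tau$ of a subdivision is the smallest cone of $\Sig$ in
which $\tau$ lies. The orbit of $\tau$ maps to the orbit of its carrier.

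\begin{lemma}\label{during}
Let $\Sig'$ be obtained from $\Sig$ by a round, and let $X'$ be the strict
transform of $X$.
\begin{enumerate}
\item If $\tau\in\Sig'$ lies in a singular cone $\s\in\Sig$, then $\tau$ is
adapted to $\s$. Moreover, $\tau$ is critical if and only if $\s$ is critical
and $\tau$ is permissible for $\s$.
\item If $\tau\in\Sig'$ is singular, then its carrier in $\Sig$ is singular,
and $\inv\tau\le I$.
\item If $\D\in\Sig'$ is critical, then so is every relevant cone of $\Sig'$
containing $\D$. The scheme $C_\D=X'\cap D_\D$ is smooth and contained in
$\Sing X'$, and $X'$ is normally flat along it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The second assertion follows from the first by Lemma~\ref{compare}, since
$\inv\s\le I$. The first holds when $\Sig'=\Sig$. It survives a subdivision at
a critical cone $\D$: the new vertex $e_\D$ lies in $\s$ only if $\D$ does,
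and then $\D$ is permissible for $\s$, so $\G(e_\D)\ge0$.

(2) A critical cone $\D$ is singular, so the orbit closure $C_\D$ is contained
in the singular locus. Hence $X'\to X$ is an isomorphism over the smooth locus
of $X$, and the carrier of $\tau$ is singular. The inequality follows from (1)
and Lemma~\ref{compare}.

(3) We have just seen that $C_\D\subset\Sing X'$. So a relevant cone
$\rho\supset\D$ of $\Sig'$ is singular, and $\inv\rho\le I=\inv\D$ by (2).
Choose a standard basis at $\rho$. By Lemma~\ref{compare}, the face $\D$ is
permissible for $\rho$, and $\inv\rho=I$. The charts $U_\rho$ cover $C_\D$, so
Lemma~\ref{flat}(1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round}, assuming Theorem~\ref{game}]
The first assertion follows from Lemma~\ref{during}(3). For the second, we
treat the critical cones $\s$ of $\Sig$ one after another.

Let $\G$ and $Z$ belong to $\s$, and let $K$ be the complex of cones of the
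current fan that lie in $\s$. Mark the link $K_Z$ by
\[
f:=\G,\qquad d:=-\G(e_Z).
\]
By Lemma~\ref{during}(1), $f\ge0$ on the vertices of $K_Z$, and the critical
cones of $K$ are exactly the cones $Z\cup\D$ with $\D\in K_Z$ permissible.
Subdividing the fan at $Z\cup\D$ blows up $\D$ in the marked complex $K_Z$, by
\eqref{link} and because $\G(e_{Z\cup\D})=f(\D)-d$. So by Theorem~\ref{game}
we can continue the round until no critical cone lies in $\s$. Later
subdivisions at critical cones then leave $K$ unchanged.

By Lemma~\ref{during}(1) and (2), every critical cone lies in a critical cone
of $\Sig$. So none remains once all $\s$ have been treated, and (2) gives the
result.
\end{proof}

\subsection{Resolution of a marked complex}
When $\D$ is blown up, we call $\tau\cup\D$ the \emph{parent} of the new
simplex $\tau\cup\{e\}$. The parent is permissible, and has at least as many
vertices as $\tau\cup\{e\}$.

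\begin{proof}[Proof of Theorem~\ref{game}]
We use induction on a bound $r$ for the number of vertices of a simplex. If
the empty simplex is permissible, blowing it up leaves nothing. This settles
the case $r=0$, and the case $d\le0$. Let $r>0$.
\smallskip

\noindent
{\it Step 1. For any marking, we can arrange that no permissible simplex
contains one of the initial vertices.} Let $v$ be an initial vertex, and give
its link the marking $(f,\,d-f(v))$. A simplex $\D$ of the link is permissible
exactly when $\D\cup\{v\}$ is, and by \eqref{link}, blowing up $\D\cup\{v\}$
induces the blowing-up of $\D$. By induction, we can arrange that no
permissible simplex contains $v$. This remains true after further blowings-up,
since the parent of a new simplex containing $v$ would be permissible and
contain $v$. Do this for each initial vertex in turn.
\smallskip

\noindent
{\it Step 2. Reduction to a single function.} Coordinates with $d_i\le0$
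impose no condition, so we omit them. Multiplying the others by positive
integers, we can assume that $d=(c,\dots,c)$, with $c>0$. For $\nu\in\IN$, a
\emph{$\nu$-splitting} is a decomposition
\[
f_i=g_i+h,\qquad i=1,\dots,m,
\]
into $\IN$-valued functions on the vertices, such that every permissible
simplex $\s$ has $g_i(\s)\le\nu$ for some $i$. For large $\nu$, we can take
$g_i=f_i$ and $h=0$. The \emph{companion} of a $\nu$-splitting is the marking
\[
\bigl((g_1,\dots,g_m,h),\ (\nu,\dots,\nu,c-\nu)\bigr).
\]
A simplex that is permissible for the companion is permissible for $(f,d)$,
and blowing it up preserves the relations $f_i=g_i+h$. Throughout any sequence
of such blowings-up, the following holds.
\begin{itemize}
\item[$(*)$] If $\s$ is permissible for $(f,d)$, then there is an $i$ such
that $g_i(\s)\le\nu$, and $g_i$ vanishes at all vertices of $\s$ created
during the sequence.
\end{itemize}
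Indeed, an index that works for the parent $\tau\cup\D$ also works for
$\tau\cup\{e\}$, because $0\le g_i(e)=g_i(\D)-\nu\le0$. Note that $(*)$ gives
$h(\s)=f_i(\s)-g_i(\s)\ge c-\nu$.

Suppose that $\nu>0$, and apply Step 1 to the companion. Afterwards, let $\s$
be permissible for $(f,d)$. If $g_j(\s)\ge\nu$ for all $j$, then $\s$ is
permissible for the companion, so all its vertices were created during the
sequence. By $(*)$, $g_i(\s)=0$ for some $i$, a contradiction. So we now have
a $(\nu-1)$-splitting. Repeating, we reach $\nu=0$.
\smallskip

\noindent
{\it Step 3. The case $\nu=0$.} By $(*)$, permissibility for $(f,d)$ and for
the companion are both equivalent to $h(\s)\ge c$, and remain so. Blow up a
minimal permissible simplex $\D$. By minimality,
\[
h(e)=h(\D)-c<h(v)\qquad\text{for all }v\in\D .
\]
Each maximal simplex $\s\supset\D$ is replaced by the at most $r$ simplices
$(\s\setminus\{v\})\cup\{e\}$, $v\in\D$, and each of these has a smaller value
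of $h$. The other maximal simplices are unchanged. So the sum of
$(r+1)^{h(\s)}$ over the maximal simplices decreases, and the process stops.
\end{proof}

\subsection{Normal crossings}
We can now assume that $X$ is smooth. Let $E$ be the exceptional divisor
obtained so far, and let $B$ be the sum of all invariant prime divisors of
$M$. By Lemma~\ref{orbit}, every invariant prime divisor of $X$ is $C_\D$ for
a unique cone $\D$.

Suppose that such a divisor $C=C_\D$ is contained in $E$, and that $\#\D\ge2$.
Let $\pi$ be the blowing-up of $D_\D$; it satisfies conditions (1)--(3) of
Theorem~\ref{main}. Since $X\cap D_\D=C$ is a Cartier divisor, the strict
transform of $X$ is isomorphic to $X$, and the new exceptional divisor $F$
restricts to $C$. The new boundary is $B'=\pi^*B-(\#\D-1)F$, so that
\[
B'|_X=B|_X-(\#\D-1)\,C .
\]
These divisors are effective. Hence, after finitely many such steps, every
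invariant prime divisor $C_\D\subset E$ of $X$ has $\#\D=1$.

Let $D_{\{v\}}$ be a component of $E$ that meets $X$. A component of
$X\cap D_{\{v\}}$ is a divisor $C_\D\subset E$ with $v\in\D$, so $\D=\{v\}$.
Thus the components of $E$ that meet $X$ cut out, as schemes, distinct
invariant prime divisors of $X$. Such divisors of a smooth toric variety have
simple normal crossings. So at any point of $X$, the equations of the
components of $E$ through that point restrict to part of a regular system of
parameters of $X$. This gives (4), and completes the proof of
Theorem~\ref{main}. \qed

\section{Canonical desingularization}
In this section we prove Addendum~\ref{add}. An open equivariant embedding
identifies the fan of $M'$ with a subfan of $\Sig$. We must therefore make the
choices of Section 4 compatibly with isomorphisms and with passage to subfans.

If the union of two relevant cones is a cone, it is relevant, directly from
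the definition. So, for relevant $\D_1$ and $\D_2$, the centres $D_{\D_1}$ and
$D_{\D_2}$ are disjoint whenever $C_{\D_1}$ and $C_{\D_2}$ are. Disjoint
centres can be blown up simultaneously.

\subsection{Canonical rounds}
Call the vertices present at the start of a round \emph{old}, and let
$W(\tau)$ be the set of old vertices of a cone $\tau$. Any other vertex is
\emph{new}, and its \emph{date} is the index of the blowing-up that created
it. The new vertices of a cone have distinct dates, because simultaneous
centres are disjoint. Lemma~\ref{during} can be applied starting from any fan
of the round. It shows that the carrier $\rho$ of a critical cone $\tau$ in an
earlier fan is critical. Clearly $W(\tau)\subset W(\rho)$. Also
$W(\tau)\ne\emptyset$, since $\tau$ contains the nonempty face $Z$ of its
carrier in $\Sig$.

We divide the round into stages $s=n,\dots,1$. Stage $s$ starts from a fan
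$\Sig_s$ whose critical cones have at most $s$ old vertices. Let $S$ be the
set of those with exactly $s$. To \emph{treat} $\rho\in S$ means to subdivide
at critical cones that lie in $\rho$ and contain $W(\rho)$, until none is
left. This is possible by the proof of Theorem~\ref{round}: use the standard
basis at the carrier of $\rho$ in $\Sig$, and the link of $W(\rho)\supset Z$
in the complex of cones lying in $\rho$. A treated cone is not subdivided
again during the stage. When all of $S$ has been treated, every critical cone
has fewer than $s$ old vertices. So none remains after stage $1$.

Whether a sequence of subdivisions treats $\rho$ depends only on the following
data: $n$, the lattice $L_\rho\subset\IZ^\rho$, the current subdivision of
$\rho$, the subset $W(\rho)$, and the order of the new vertices of $\rho$ by
date. Fix one such sequence, once and for all, for each isomorphism class of
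these data. An automorphism of the data fixes $e_{W(\rho)}$ and the new
vertices of $\rho$. Every vertex created in $\rho$ during the stage is a linear
combination of these vectors, so it is fixed too. Hence the automorphism
preserves every possible centre, and the chosen sequence is transported to
$\rho$ without ambiguity.

The \emph{weight} of $\rho\in S$ is the sum of $2^{\operatorname{date}(v)}$
over its new vertices $v$. We take the weights in increasing order, and treat
all cones of one weight together: the $q$th centre is the union of the $q$th
centres of their chosen sequences. Two points need checking.

First, a centre $\D$ used for $\rho$ has carrier $\rho$ in $\Sig_s$.
Otherwise its carrier would be a proper face of $\rho$ belonging to $S$. That
face has smaller weight, so it has already been treated, a contradiction.

Second, suppose that $\D_1$ and $\D_2$ are centres for cones $\rho_1$ and
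$\rho_2$ of equal weight, and that $\D_1\cup\D_2$ is a cone. It is critical,
by Lemma~\ref{during}(3). Its carrier in $\Sig_s$ is then a critical cone
containing $\rho_1$ and $\rho_2$. This carrier has at most $s$ old vertices,
and at most one new vertex of each date, so $\rho_1=\rho_2$. Thus simultaneous
centres are disjoint. Moreover, by the first point, treating one cone does not
subdivide another of the same weight.

Now restrict to a subfan. By the first point, the centres used for $\rho$ lie
over the subfan exactly when $\rho$ does. Deleting empty blowings-up renumbers
the dates monotonically, which changes neither the data above nor the order of
the weights. So the round restricts to the canonical round of the subfan if
the value $I$ occurs there, and to empty blowings-up otherwise.

\subsection{Canonical normal crossings}
Let $X$ be smooth, and consider its orbit closures contained in $E$. For
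$c=\dim X,\dots,2$ in turn, blow up the union of the $D_\D$, where $C_\D$ runs
over the strict transforms of those of codimension $c$ in $X$. In the fan of
$X$, this is barycentric subdivision of the corresponding cones. The $C_\D$ at
each step are smooth and disjoint, because any cone containing two of their
cones has already been subdivided.

The invariant prime divisors of $X$ contained in $E$ now fall into families
$c=1,\dots,\dim X$, each consisting of disjoint divisors. Family $1$ consists
of the strict transforms of the original divisors, and family $c\ge2$ of the
divisors created at step $c$. Take the families in order. For each, perform
the step of \S4.4 simultaneously on all members $C_\D$ with $\#\D\ge2$, and
repeat until there are none. This does not change the cones of the other
divisors, so it ends with condition (4), as in \S4.4. No choice is involved,
and each step commutes with restriction to an invariant open subset of $M$.
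This proves Addendum~\ref{add}. \qed

\begin{thebibliography}{CHWW}

\bibitem[AS]{AS}
D. Abramovich and B. Schober,
\emph{Desingularization of binomial varieties using toric Artin stacks},
arXiv:2208.08951.

\bibitem[AP]{AP}
M. Aschenbrenner and W. Y. Pong,
\emph{Orderings of monomial ideals},
Fund. Math. \textbf{181} (2004), 27--74.

\bibitem[Be]{Be}
B. M. Bennett,
\emph{On the characteristic functions of a local ring},
Ann. of Math. (2) \textbf{91} (1970), 25--87.

\bibitem[BM1]{BMu}
E. Bierstone and P. D. Milman,
\emph{Uniformization of analytic spaces},
J. Amer. Math. Soc. \textbf{2} (1989), 801--836.

\bibitem[BM2]{BMc}
E. Bierstone and P. D. Milman,
\emph{Canonical desingularization in characteristic zero by blowing up the
maximum strata of a local invariant},
Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[BM3]{BM}
E. Bierstone and P. D. Milman,
\emph{Desingularization of toric and binomial varieties},
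J. Algebraic Geom. \textbf{15} (2006), 443--486; arXiv:math/0411340.

\bibitem[BE]{BE}
R. Blanco and S. Encinas,
\emph{Embedded desingularization of toric varieties},
arXiv:0901.2211.

\bibitem[CHWW]{CHWW}
G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. A. Weibel,
\emph{Toric varieties, monoid schemes and cdh descent},
J. Reine Angew. Math. \textbf{698} (2015), 1--54.

\bibitem[F]{Ful}
W. Fulton,
\emph{Introduction to toric varieties},
Ann. of Math. Stud. 131, Princeton Univ. Press, 1993.

\bibitem[GT]{GT}
P. D. Gonz\'alez P\'erez and B. Teissier,
\emph{Embedded resolutions of non necessarily normal affine toric varieties},
C. R. Math. Acad. Sci. Paris \textbf{334} (2002), 379--382.

\bibitem[K]{K}
J. Koll\'ar,
\emph{Lectures on resolution of singularities},
Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem[Ma]{Mac}
K. Machida,
\emph{Resolution of embedded toric $\Lambda$-schemes},
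arXiv:2507.05592.

\bibitem[MS]{MS}
B. Molina-Samper,
\emph{Combinatorial aspects of classical resolution of singularities},
arXiv:1711.08258.

\bibitem[S]{Sp}
M. Spivakovsky,
\emph{A solution to Hironaka's polyhedra game},
Arithmetic and geometry, Vol. II, Progr. Math. 36, Birkh\"auser, 1983,
419--432.

\bibitem[W]{W}
J. W{\l}odarczyk,
\emph{Simple Hironaka resolution in characteristic zero},
J. Amer. Math. Soc. \textbf{18} (2005), 779--822.

\end{thebibliography}

\end{document}
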